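\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Fb}{\mathbb F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Zt}{Z_{\rm top}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Euler's integral and Dubrovin Conjecture]{Euler's integral, solutions of quantum differential equations, and a short proof of Dubrovin Conjecture for Hirzebruch surfaces}
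\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of G.\,Cotti's memoir on integral representations of solutions of quantum differential equations.

The first part concerns Fano complete intersections. Both of Cotti's Laplace representations are cases of one formula, obtained by inserting Euler's integral into the Quantum Lefschetz Theorem.

The second part concerns Hirzebruch surfaces. We compute their Stokes and central connection matrices, and thereby prove Dubrovin Conjecture for all of them. Euler's integral and the area of a trapezoid give an integral formula for the solution attached to a line bundle. The inequality $e^t\geq 1+t$ then identifies the recessive solutions, and linear algebra identifies the others. This proof uses no mirror theorem, no steepest descent and no numerical computation.
\end{abstract}

\maketitle
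\tableofcontents

\section{Introduction}

\noindent1.1\quad{\bf Background.} The count of rational curves on a smooth projective variety $X$ deforms the cup product into a family of products $\circ_\delta$, with $\delta\in H^2(X,\C)$. The theory of Frobenius manifolds \cite{Dub99} attaches to each of them a linear system, the \emph{quantum differential equation} ($qDE$)
\begin{equation}\label{qde}
\frac{d\zeta}{dz}=c_1\circ_\delta\zeta+\frac1z\,\mu\zeta .
\end{equation}
Here $c_1=c_1(X)$, and $\mu$ acts on $H^{2p}(X,\C)$ as multiplication by $p-\frac12\dim X$. The solutions near $z=0$ and near $z=\infty$ are compared by a \emph{central connection matrix} $C$ and a \emph{Stokes matrix} $S$. Dubrovin Conjecture \cite{Dub98}, in the refined forms of \cite{GGI,CDG24}, predicts these matrices in terms of a full exceptional collection in $\mathcal D^b(X)$.

\medskip
\noindent1.2\quad{\bf The Main Problem.} The memoir \cite{Cot22} has two main results. The first expresses the solutions for a Fano complete intersection as Laplace transforms of those for the ambient variety. The second, much the harder, computes $S$ and $C$ for every Hirzebruch surface $\Fb_n$ and confirms the prediction. Our aim is to prove both results, with the same explicit conclusions, from as little as possible.

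\medskip
\noindent1.3\quad{\bf Integral representations.} We repeatedly use Euler's integral
\begin{equation}\label{euler}
\int_0^\infty\lambda^{\rho+m}e^{-\lambda}\,d\lambda=\Gamma(1+\rho)\,(\rho+1)\cdots(\rho+m),\qquad m=0,1,2,\dots
\end{equation}
Both sides are holomorphic near $\rho=0$, so the identity also holds for a nilpotent cohomology class $\rho$. In Theorem \ref{laplace} we apply it to the Quantum Lefschetz Theorem, for a sum of arbitrary nef line bundles. The two theorems of \cite[\S\S7.2--7.3]{Cot22} are special cases (Corollary \ref{cases}).

The mechanism here is not new: it is that of \cite[Lemma 8.1]{GI} and of \cite{Cot22}. The gain is that one computation covers all cases, with no need for generalized power series or for formal multitransforms.

\medskip
\noindent1.4\quad{\bf Dubrovin Conjecture for Hirzebruch surfaces.} The principal simplification is in the second result, Theorem \ref{main}. By deformation invariance it is enough to treat $\Fb_0$ and $\Fb_1$. We treat them together, in three steps.
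\begin{enumerate}
\item The solution attached to $\Oc$ is an exponential integral over $\R^2$. To identify this integral, we write it as the average area of a trapezoid and apply \eqref{euler}.
\item The arguments of the values of a character of the quantum algebra determine a line bundle. The inequality $e^t\geq1+t$ bounds the solution attached to this line bundle along a ray. This gives three columns of $C$ for $\Fb_1$, and two for $\Fb_0$.
\item The triangularity of $S$, together with the symmetry of $\Fb_0$, gives the remaining columns.
\end{enumerate}
An upper bound on one ray suffices for each column in step (2). Thus no contour is moved, and no leading coefficient or sector of validity is computed. The only Gromov--Witten invariants needed are those of a fibre and of an exceptional curve.

\medskip
\noindent1.5\quad{\bf Earlier work.} We know of three earlier proofs. For $\Fb_1$, the one in \cite[Ch.\,11, App.\,B]{Cot22} passes through a scalar equation of order four, identities between double series, a study of Lefschetz thimbles, and equations for ten undetermined coefficients. A quicker construction of a basis of solutions appears in \cite{Cot22b}. The other two proofs cover larger classes of varieties. B.\,Fang and P.\,Zhou \cite{FZ} treat toric Fano manifolds by homological mirror symmetry. J.\,Hu, H.-Z.\,Ke, C.\,Li and Z.\,Su \cite{HKLSu} treat del Pezzo surfaces: they start from Gamma conjecture I, transport it towards the boundary of the K\"ahler moduli by estimates on the spectrum, and then operate on exceptional collections. None of these results is used below.

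Several of our ingredients have precedents. The exponential integral is Givental's \cite{Giv}. Proposition \ref{integral} is a case of a theorem of H.\,Iritani \cite[Theorem 4.14]{Iri09}; we prove it directly, borrowing from \cite{AGIS} the idea of extracting the Gamma class from volumes of polytopes. Recessive solutions are combined with twists by line bundles in \cite[\S5]{GGI} and \cite{Iri20,HKLSu,HKLSo}, which are the closest to our approach. Convexity of the exponent, for positive coefficients, is used in \cite{Gal,GI}. Line bundles are attached to arguments of critical points in \cite{Jer}. The triangularity of $S$ is used to fix unknown coefficients in \cite[\S11.8]{Cot22}. The point we add is that the convexity bound persists at complex critical points (Lemma \ref{bound}), and that this is enough to read off $C$ at $\delta=0$ itself.

\medskip
\noindent1.6\quad{\bf Plan of the paper.} Section \ref{sec2} collects general facts on \eqref{qde}. Section \ref{sec3} proves the integral representations for complete intersections. Sections \ref{sec4} and \ref{sec5}, which are independent of Section \ref{sec3}, deal with Hirzebruch surfaces.

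\section{Master functions and monodromy data}\label{sec2}

\subsection{Topological-enumerative solution}
Let $X$ be a Fano manifold, $H^\bullet(X)$ its even cohomology with complex coefficients, and $\eta$ the Poincar\'e pairing. Let $(T_a)$, $(T^a)$ be dual bases, and let $\beta$ run over effective curve classes modulo torsion. For $\tau\in H^2(X,\C)$ and $\alpha\in H^\bullet(X)$ set
\begin{equation}\label{L}
L(\tau)\alpha:=\sum_\beta e^{\tau\cdot\beta}L_\beta(e^\tau\alpha),\qquad
L_0:={\rm id},\quad L_\beta\alpha:=\sum_a\Big\langle\frac{\alpha}{1-\psi},T_a\Big\rangle_{0,2,\beta}T^a\ \ (\beta\neq0).
\end{equation}
The following facts are standard, see \cite[\S10.2]{CK}, \cite[\S2]{Iri09}, \cite[\S2.3]{GGI}. The series converges absolutely and locally uniformly for all $\tau$. It satisfies $\partial_vL(\tau)\alpha=v\circ_\tau L(\tau)\alpha$ for $v\in H^2(X,\C)$. Finally,
\[
\Zt(z,\delta):=z^\mu L(\delta+c_1\log z)
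\]
is a fundamental solution of \eqref{qde}. By the Degree Axiom, it is the \emph{topological-enumerative solution} of \cite{CDG20,Cot22}. Throughout, $z$ lies in the universal cover of $\C^*$.

\begin{defn}
Put $\Phi_\alpha(\tau):=\eta(L(\tau)\alpha,1)$. The \emph{$J$-function} $J_X(\tau)=e^\tau\sum_\beta e^{\tau\cdot\beta}J_\beta$ is defined by $\Phi_\alpha(\tau)=\int_X\alpha J_X(\tau)$ for all $\alpha$. The \emph{master functions} of $X$ at $\delta$ are the functions $z^{-\dim X/2}\eta(\zeta(z),1)$, where $\zeta$ solves \eqref{qde}.
\end{defn}

Since $\mu$ is skew-symmetric, the master function of $\zeta=\Zt\alpha$ is $\Phi_\alpha(\delta+c_1\log z)$. We shall need three further immediate consequences of the above:
\begin{align}
&\partial_v\Phi_\alpha=\eta(L\alpha,v),\qquad \partial_v\partial_{v'}\Phi_\alpha=\eta(L\alpha,v\circ_\tau v'),&&v,v'\in H^2(X,\C),\label{der}\\
&L(\tau)(e^{2\pi iN}\alpha)=L(\tau+2\pi iN)\alpha,&&N\in H^2(X,\Z),\label{shift}\\
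&\Phi_\alpha(\tau-rc_1)=\int_X\alpha\,e^{\tau-rc_1}+o(1),&&r\to+\infty.\label{lead}
\end{align}

\subsection{Stokes and central connection matrices}
Suppose that $\circ_\delta$ is semisimple. Let $\pi_j$ be its primitive idempotents, write $c_1\circ_\delta\pi_j=u_j\pi_j$, and put $f_j:=\pm\eta(\pi_j,\pi_j)^{-1/2}\pi_j$. A slope $\phi\in\R$ is \emph{admissible} if $\Re(e^{i\phi}u_j)\neq\Re(e^{i\phi}u_l)$ whenever $u_j\neq u_l$. Fix such a slope, and use the \emph{lexicographical order}, in which $\Re(e^{i\phi}u_j)$ is non-decreasing in $j$.

There is a unique basis $Z_R=(y_j)$ of solutions of \eqref{qde} such that
\begin{equation}\label{stokes}
e^{-zu_j}y_j(z)\to f_j\qquad\text{as }z\to\infty,\quad \phi-\pi\leq\arg z\leq\phi .
\end{equation}
This holds even if some $u_j$ coincide \cite[Proposition 2.5.1]{GGI}. Let $Z_L$ be the analogous basis for $\phi\leq\arg z\leq\phi+\pi$.

\begin{defn}
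The matrices $C$ and $S$ are defined by $Z_R=\Zt C$ and $Z_L=Z_RS$. We regard the columns $C_j$ of $C$ as cohomology classes.
\end{defn}

Put $[\alpha,\alpha'):=\eta\big(e^{-\pi i\mu}(e^{-\pi ic_1}\alpha),\alpha'\big)$. We recall the proof of the next lemma in order to fix conventions.

\begin{lem}[\cite{Dub99,GGI}]\label{gram}
We have $(S^{-1})_{jl}=[C_j,C_l)$. This number is $1$ for $j=l$ and $0$ for $j>l$.
\end{lem}

\begin{proof}
By \eqref{qde}, the function $\eta(\Zt(e^{-\pi i}z)\alpha,\Zt(z)\alpha')$ is constant. Letting $z\to0$ shows that its value is $[\alpha,\alpha')$. Letting $z\to\infty$ on $\arg z=\phi$ gives $[C_j,C_l)=e^{z(u_l-u_j)}(\delta_{jl}+o(1))$, whence the second claim. The same limit on the two rays $\arg z=\phi,\ \phi+\pi$ shows that $Z_R(e^{-\pi i}z)$ and $Z_L(z)$ are $\eta$-dual bases, whence the first.
\end{proof}

\subsection{Statement of the conjecture}
Let $X$ be a surface with Chern roots $\xi_1,\xi_2$. For $V\in K_0(X)$ put
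\[
A(V):=\frac1{2\pi}\,\widehat\Gamma^-_X\,e^{-\pi ic_1}\Ch(V),\qquad
\widehat\Gamma_X^-:=\prod_j\Gamma(1-\xi_j),\quad \Ch(V):=\sum_p(2\pi i)^p{\rm ch}_p(V).
\]
The quantitative part of Dubrovin Conjecture \cite[Conjecture 5.2]{CDG24} asks for a full exceptional collection $(V_j)$ with $C_j=A(V_j)$ and $(S^{-1})_{jl}=\chi(V_j,V_l)$. The identity $e^{\pi i\xi}\Gamma(1+\xi)\Gamma(1-\xi)=2\pi i\xi/(1-e^{-2\pi i\xi})$ turns the Hirzebruch--Riemann--Roch Theorem into
\begin{equation}\label{hrr}
[A(V),A(V'))=\chi(V,V').
\end{equation}
By Lemma \ref{gram}, the claim on $S$ therefore follows from the claim on $C$.

\section{Integral representations of solutions of $qDE$s}\label{sec3}

\subsection{Quantum Lefschetz Theorem}
Let $X$ be a Fano manifold. Let $\iota\colon Y\to X$ be the smooth zero locus of a regular section of a sum of nef line bundles, with first Chern classes $\rho_1,\dots,\rho_p$. Assume that $\kappa:=c_1(X)-\sum_a\rho_a$ is ample. By adjunction, $c_1(Y)=\iota^*\kappa$.

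As in \cite{Cot22}, we start from the Quantum Lefschetz Theorem \cite{Lee,CG,Coa}. It is the following identity of formal series in the $e^{\tau\cdot\beta}$:
\begin{equation}\label{ql}
J_Y(\iota^*\tau)=e^{-c(\tau)}\,\iota^*\Big(e^\tau\sum_\beta e^{\tau\cdot\beta}J_\beta\prod_{a=1}^p\prod_{m=1}^{\rho_a\cdot\beta}(\rho_a+m)\Big).
\end{equation}
Here $c(\tau)$ is a $\Q$-linear combination of the finitely many $e^{\tau\cdot\beta}$ with $\kappa\cdot\beta=1$.

\subsection{Master functions as Laplace integrals}

\begin{thm}\label{laplace}
Let $\delta\in H^2(X,\C)$ and $\alpha'\in H^\bullet(Y)$, and put $\alpha:=\iota_*\alpha'/\prod_a\Gamma(1+\rho_a)$. The master function of $Y$ at $\iota^*\delta$ attached to $\alpha'$ equals
\begin{equation}\label{lap}
e^{-c(\delta)z}\int_{\R_+^p}\Phi_\alpha\Big(\delta+\kappa\log z+\sum_a\rho_a\log\lambda_a\Big)\,e^{-\sum_a\lambda_a}\,d\lambda .
\end{equation}
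The integral converges absolutely for every $z$.
\end{thm}

\begin{proof}
Put $\tau=\delta+\kappa\log z$, so that $c(\tau)=c(\delta)z$. Replacing $\tau$ by $\tau+\sum_a\rho_a\log\lambda_a$ multiplies the term of degree $\beta$ in $J_X(\tau)$ by $\prod_a\lambda_a^{\rho_a+\rho_a\cdot\beta}$. Integrate term by term, using \eqref{euler}. By \eqref{ql} and the projection formula, \eqref{lap} becomes $\int_Y\alpha'J_Y(\iota^*\tau)$, as claimed.

It remains to justify the termwise integration. Let $K$ denote constants depending on $\tau$. Gronwall's inequality for \eqref{qde} gives $\|\Zt(r,\tau+iv)\|\leq Ke^{Kr}$ for $r\geq1$, uniformly for $v$ in a bounded fundamental domain of $H^2(X,\R)/2\pi H^2(X,\Z)$. Removing the factors $r^\mu$ and $e^{\tau+iv}r^{c_1}$, and taking Fourier coefficients in $v$, we get $\|e^{\tau\cdot\beta}L_\beta\|\,r^{c_1\cdot\beta}\leq Ke^{Kr}$ for all $\beta$. Since $c_1$ is ample, $\sum_\beta2^{-c_1\cdot\beta}$ is finite. The last bound, taken at $2r$, thus gives
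\[
\sum_\beta\|e^{\tau\cdot\beta}J_\beta\|\,r^{c_1\cdot\beta}\leq Ke^{Kr},\qquad r\geq1 .
\]
Choose $0<\eps<1$ with $\kappa-\eps c_1$ ample, and take $r=(1+\sum_a\lambda_a)^{1-\eps}$. Then $\prod_a\lambda_a^{\rho_a\cdot\beta}\leq r^{c_1\cdot\beta}$. So the series under the integral is dominated by $e^{Kr-\sum_a\lambda_a}$ times a polynomial in the $|\log\lambda_a|$, which is integrable.
\end{proof}

\begin{cor}[{\cite[\S\S7.2--7.3]{Cot22}}]\label{cases}
Let $\Psi$ be a master function of $Y$ at $\iota^*\delta$.
\begin{enumerate}
\item Suppose that $\det TX=\mathcal L^{\ell}$ with $\mathcal L$ ample, and that $Y$ is cut out by a section of $\bigoplus_a\mathcal L^{d_a}$, where $d_a>0$ and $d:=\sum_ad_a<\ell$. Then
\[
\Psi(z)=e^{-c(\delta)z}\int_{\R_+^p}\Phi\Big(z^{\frac{\ell-d}{\ell}}\prod_a\lambda_a^{\frac{d_a}\ell}\Big)e^{-\sum_a\lambda_a}\,d\lambda
\]
for a master function $\Phi$ of $X$ at $\delta$. Moreover, $c(\delta)=0$ unless $d=\ell-1$.
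\item Suppose that $X=\prod_jX_j$ and $\det TX_j=\mathcal L_j^{\ell_j}$ with $\mathcal L_j$ ample, and that $Y$ is cut out by a section of $\boxtimes_j\mathcal L_j^{d_j}$, where $0<d_j<\ell_j$. Write $\delta=\sum_j\delta_j$ with $\delta_j\in H^2(X_j,\C)$. Then $\Psi$ is a linear combination of functions
\[
e^{-c(\delta)z}\int_0^\infty\prod_j\Phi_j\Big(z^{\frac{\ell_j-d_j}{\ell_j}}\lambda^{\frac{d_j}{\ell_j}}\Big)e^{-\lambda}\,d\lambda,
\]
with $\Phi_j$ a master function of $X_j$ at $\delta_j$. Moreover, $c(\delta)=0$ unless $d_j=\ell_j-1$ for some $j$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), the argument of $\Phi_\alpha$ in \eqref{lap} is $\delta+c_1\log\big(z^{(\ell-d)/\ell}\prod_a\lambda_a^{d_a/\ell}\big)$. In case (2), it has the same form on each factor, and $J_X=\bigotimes_jJ_{X_j}$ by the product formula \cite[\S E]{CCGK}. An effective class with $\kappa\cdot\beta=1$ can exist only if $\ell-d=1$, respectively $\ell_j-d_j=1$ for some $j$.
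\end{proof}

\begin{rem}
The Mellin--Barnes representations of \cite[\S7.4]{Cot22} follow by substitution. For $\Pb^{n-1}$, the functions $\Phi_\alpha$, evaluated at $t$ times the hyperplane class, are spanned by
\[
\int\Gamma(s)^ne^{\pi i(2m+\bar n)s}e^{-ts}\,ds,\qquad 0\leq m<n,
\]
see \cite[Lemma 5]{Guz}. Here $\bar n\in\{0,1\}$ is the parity of $n$, and the path is a parabola around $\R_{\leq0}$ with vertex close to $0$. Let $Y\subset\prod_j\Pb^{n_j-1}$ have multidegrees $(d_{aj})$, with $\nu_j:=n_j-\sum_ad_{aj}>0$. By \eqref{lap}, its master functions at $0$ are linear combinations of
\[
e^{-c(0)z}\int\prod_j\Big(\Gamma(s_j)^{n_j}e^{\pi i(2m_j+\bar n_j)s_j}z^{-\nu_js_j}\Big)\prod_a\Gamma\Big(1-\sum_jd_{aj}s_j\Big)\,ds,
\]
where $c(0)\in\Q$. Fubini's Theorem applies because, by Stirling's formula, the $\lambda$-integral of the modulus is at most $K\prod_j\exp(K|s_j|-\nu_j|s_j|\log|s_j|)$.
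\end{rem}

\section{Quantum cohomology of Hirzebruch surfaces}\label{sec4}

\subsection{Classical and quantum cohomology}
In this section $X=\Fb_k$ with $k\in\{0,1\}$. Let $F$ be the class of a fibre, $E$ the class of a section with $E^2=-k$, and $H:=E+kF$. Then $H^2=k$, $H\cdot E=0$ and $H\cdot F=E\cdot F=1$. The toric divisors, and the rays of the fan viewed as linear forms on $\R^2$, are
\[
(D_1,\dots,D_4)=(F,F,E,H),\qquad(\ell_1,\dots,\ell_4)=(x_1,\ kx_2-x_1,\ x_2,\ -x_2).
\]
The total Chern class is $\prod_j(1+D_j)$. Hence $c_1=\sum_jD_j$ and $\widehat\Gamma_X^-=\prod_j\Gamma(1-D_j)$. The real linear relations among the $D_j$ are exactly
\begin{equation}\label{lin}
\sum_j\ell_j(x)D_j=0,\qquad x\in\R^2 .
\end{equation}

Put $q_1:=e^{\tau\cdot F}$ and $q_2:=e^{\tau\cdot E}$. With the convention $E^0=1$, the quantum product of two divisor classes is
\[
v\circ_\tau v'=v\cup v'+(v\cdot F)(v'\cdot F)\,q_1+(v\cdot E)(v'\cdot E)\,q_2E^k .
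\]
Indeed, only classes with $c_1\cdot\beta\leq2$ can contribute. One fibre of each ruling passes through a general point. For $k=1$, the exceptional curve $E$ counts once, and curves of class $2E$ miss a general point. In particular,
\begin{equation}\label{rel}
E\circ_\tau H=q_1,\qquad F\circ_\tau F=q_2E^k,\qquad F\circ_\tau H={\rm pt}.
\end{equation}

\subsection{The solution attached to the structure sheaf}

\begin{prop}\label{integral}
If $w\in\C^4$ and $|\Im w_j-\pi|<\frac\pi2$ for all $j$, then
\begin{equation}\label{int}
\Phi_{A(\Oc)}\Big(\sum_jw_jD_j\Big)=\frac1{2\pi}\int_{\R^2}\exp\Big(\sum_je^{w_j+\ell_j(x)}\Big)\,dx .
\end{equation}
\end{prop}

\begin{proof}
Call the right-hand side $I$. We have $\Re e^{w_j}<0$, and $\max_j\ell_j(x)$ is at least a positive multiple of $|x|$. So $I$ is holomorphic in $w$ and may be differentiated under the integral sign. It therefore suffices to take $w_j=\pi i-b_j$ with $b_j\in\R$. By \eqref{lin} and translation invariance, $I$ then depends only on the point $\tau=\sum_jw_jD_j$ of $\Lambda:=\pi ic_1+H^2(X,\R)$, and $\partial/\partial w_j$ acts as $\partial_{D_j}$.

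\smallskip
\noindent{\bf Step 1: $I=\Phi_\alpha$ for some $\alpha$.}
By \eqref{der} and \eqref{rel}, each $\Phi_\alpha$ satisfies
\begin{equation}\label{pde}
\partial_E\partial_H\Phi=q_1\Phi,\qquad\partial_F^2\Phi=q_2\,\partial_E^k\Phi .
\end{equation}
So does $I$, because the functions $m_j:=e^{w_j+\ell_j}$ satisfy $m_3m_4=q_1$ and $m_1m_2=q_2m_3^k$. Equations \eqref{pde} express all first derivatives of the vector $(\Phi,\partial_F\Phi,\partial_H\Phi,\partial_F\partial_H\Phi)$ linearly through this vector. Hence their space of solutions on $\Lambda$ has dimension at most $4$.

On the other hand, $\alpha$ can be recovered from the asymptotics \eqref{lead} for $\tau\in\Lambda$. Indeed, $\int_X\alpha e^{\tau-rc_1}$ is a polynomial in $r$, and the classes $e^\tau$ with $\tau\in\Lambda$ span $H^\bullet(X)$. So the $\Phi_\alpha$ form a space of dimension $4$, which must contain $I$.

\smallskip
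\noindent{\bf Step 2: $\alpha=A(\Oc)$.}
Write each of the four factors of the integrand as $e^{-s}=\int_s^\infty e^{-\lambda}d\lambda$, and integrate over $x$ first. This gives
\begin{equation}\label{area}
2\pi I(\tau-rc_1)=\int_{\R_+^4}\Area(P_t)\,e^{-\sum_j\lambda_j}\,d\lambda,\qquad t_j:=r+b_j+\log\lambda_j,
\end{equation}
where
\[
P_t:=\{x:\ell_j(x)\leq t_j\text{ for all }j\}=\{x: -t_4\leq x_2\leq t_3,\ \ kx_2-t_2\leq x_1\leq t_1\}.
\]
Let $M:=\max_j|b_j+\log\lambda_j|$. If $r\geq3M$, then all $t_j$ lie in $[\frac23r,\frac43r]$. So $P_t$ is a trapezoid, and
\[
\Area(P_t)=(t_1+t_2)(t_3+t_4)-\frac k2(t_3^2-t_4^2)=\int_Xe^{\sum_jt_jD_j}.
\]
If $0\leq r<3M$, then $\Area(P_t)$ and $\int_Xe^{\sum_jt_jD_j}$ are both $O(M^2)$. By dominated convergence, replacing the former by the latter in \eqref{area} makes an error $o(1)$ as $r\to+\infty$. Now \eqref{euler} gives
\[
2\pi I(\tau-rc_1)=\int_X\prod_j\Gamma(1+D_j)\,e^{(r+b_j)D_j}+o(1).
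\]
Since $X$ is a surface, the integral does not change when every $D_j$ is replaced by $-D_j$. It therefore equals $\int_X\widehat\Gamma_X^-e^{-\pi ic_1}e^{\tau-rc_1}$. Comparison with \eqref{lead} gives $\alpha=A(\Oc)$.
\end{proof}

\subsection{Recessive solutions and line bundles}
From now on $\delta=0$. Consider a character of the algebra $(H^\bullet(X),\circ_0)$. Let $a_j$ be its value on $D_j$, so that $u:=\sum_ja_j$ is its value on $c_1$. By \eqref{rel}, we have $a_3a_4=1$ and $a_1a_2=a_3^k$. Hence, for any choice of the four arguments $\arg a_j\in\R$, the class
\begin{equation}\label{N}
N:=\frac1{2\pi i}\sum_j(\log a_j)D_j=\frac{\arg a_3+\arg a_4}{2\pi}\,H+\frac{\arg a_1+\arg a_2-k\arg a_3}{2\pi}\,F
\end{equation}
is integral.

\begin{lem}\label{bound}
Suppose that $|\theta+\arg a_j-\pi|<\frac\pi2$ for all $j$. Then
\[
\Zt(z,0)\,A(\Oc(N))=O\big(|z^3e^{zu}|\big)\qquad\text{as }z\to\infty,\quad\arg z=\theta .
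\]
\end{lem}

\begin{proof}
By \eqref{shift}, the left-hand side is $z^\mu L(\tau)A(\Oc)$, where $\tau=\sum_j(\log z+\log a_j)D_j$. By \eqref{der}, \eqref{rel} and Proposition \ref{integral}, the pairings of $L(\tau)A(\Oc)$ with $1,F,H,{\rm pt}$ are
\[
\frac1{2\pi}\int_{\R^2}g\,e^{\sum_jm_j}\,dx,\qquad g=1,\ m_1,\ m_4,\ m_1m_4,\qquad m_j=za_je^{\ell_j(x)}.
\]
Applying the character to \eqref{lin} gives $\sum_ja_j\ell_j=0$. Thus
\[
\sum_jm_j=zu+\sum_jza_j\,(e^{\ell_j}-1-\ell_j).
\]
Here $\Re(za_j)<0$ and $e^{\ell_j}-1-\ell_j\geq0$. So, for $|z|\geq1$, the real part of the last sum is at most its value at $|z|=1$. The four integrals are therefore $O(|z^2e^{zu}|)$. Finally, $z^\mu=O(|z|)$.
\end{proof}

\begin{cor}\label{column}
Suppose moreover that $\circ_0$ is semisimple, that $\phi$ is admissible, and that $\theta\in[\phi-\pi,\phi]$. Suppose that $u=u_j$ is \emph{recessive} at $\theta$, meaning that $\Re(e^{i\theta}u_j)<\Re(e^{i\theta}u_l)$ for all $l\neq j$. Then $C_j=\pm A(\Oc(N))$.
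\end{cor}

\begin{proof}
Write $A(\Oc(N))=\sum_lx_lC_l$, so that $\Zt A(\Oc(N))=\sum_lx_le^{zu_l}(e^{-zu_l}y_l)$. By \eqref{stokes}, the vectors $e^{-zu_l}y_l$ tend to a basis. So Lemma \ref{bound} gives $x_l=O(|z^3e^{z(u_j-u_l)}|)$ on the ray, and $x_l=0$ for $l\neq j$. Then $x_j^2=\chi(\Oc(N),\Oc(N))=1$, by Lemma \ref{gram} and \eqref{hrr}.
\end{proof}

\section{Dubrovin Conjecture for Hirzebruch surfaces}\label{sec5}

\subsection{Statement, and reduction to $\Fb_0$ and $\Fb_1$}
Let $n=2m+k$ with $m\geq0$ and $k\in\{0,1\}$. On $\Fb_n$, let $F$ be the class of a fibre, and let $H$ be the unique class with $H\cdot F=1$ and $H^2=k$. Then $c_1=2H+(2-k)F$. Put
\[
(N_1,N_2,N_3,N_4):=\begin{cases}(0,\ F,\ H,\ H+F),&k=0,\\(H,\ H+F,\ 2H,\ 2H+F),&k=1.\end{cases}
\]

\begin{thm}[{\cite[\S10.3, \S11.8]{Cot22}}]\label{main}
The quantum cohomology of $\Fb_n$ is semisimple at $0$, and $(\Oc(N_j))_{j=1}^4$ is a full exceptional collection in $\mathcal D^b(\Fb_n)$. Let $\frac\pi2<\phi<\frac{3\pi}2$ if $k=0$, and let $\phi>0$ be small if $k=1$. For a suitable choice of the signs of the $f_j$, and of the order of idempotents with equal $u_j$, the monodromy data at $0$ are
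\begin{gather*}
C_j=A(\Oc(N_j))=\frac1{2\pi}\exp\big((\gamma-\pi i)c_1+2\pi iN_j\big),\\
S=\big(\chi(\Oc(N_j),\Oc(N_l))\big)^{-1}=\begin{pmatrix}1&-2&k-2&4-k\\0&1&-k&k-2\\0&0&1&-2\\0&0&0&1\end{pmatrix},
\end{gather*}
where $\gamma$ is the Euler--Mascheroni constant.
\end{thm}

The proof occupies this subsection and the next two. By Orlov's theorem on projective bundles \cite{Orl}, $\mathcal D^b(\Fb_n)$ has a semiorthogonal decomposition into the pull-back of $\mathcal D^b(\Pb^1)=\langle\Oc,\Oc(1)\rangle$ and the twist of this pull-back by $\Oc(H)$. So our collection is full and exceptional. Put $A_j:=A(\Oc(N_j))$. From \eqref{hrr} and $\chi(\Oc(N))=1+\frac12N\cdot(N+c_1)$ we get
\begin{equation}\label{G}
\big([A_j,A_l)\big)_{j,l}=\begin{pmatrix}1&2&2+k&4+k\\0&1&k&2+k\\0&0&1&2\\0&0&0&1\end{pmatrix},
\end{equation}
whose inverse is the matrix in the statement.

For $m>0$ there is an exact sequence $0\to\Oc(-m-k)\to\Oc\oplus\Oc(-k)\to\Oc(m)\to0$ on $\Pb^1$. Scaling its extension class to zero gives a smooth family of ruled surfaces, with general member $\Fb_k$ and special member $\Fb_n$. The induced isomorphism of cohomology rings preserves $F$, $H$, the Chern classes and the Gromov--Witten invariants. Thus it identifies the systems \eqref{qde}, the series \eqref{L} and the classes $A_j$ of the two surfaces.

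We may therefore assume that $n=k$. Since $\sum_jD_j^2=0$, we have $\widehat\Gamma^-_X=e^{\gamma c_1}$, which gives the closed form of $A_j$. Changing the sign of $f_j$ changes the sign of $C_j$. So it remains to prove that $\circ_0$ is semisimple and that $C_j=\pm A_j$.

\subsection{Proof for $\Fb_1$}
By \eqref{rel}, the algebra is $\C[s]/(s^4+s^3-1)$, with $s=F$. Its characters correspond to the roots of this polynomial, and
\[
(a_1,\dots,a_4)=(s,\ s,\ s^2,\ s^{-2}),\qquad u(s)=3s+2s^2 .
\]
The derivative $s^2(4s+3)$ changes sign only once. There are thus exactly two real roots, $s_+\in(\frac12,1)$ and $s_-\in(-\frac32,-1)$, both simple. Call the others $s_0$ and $\bar s_0$, with $\Im s_0>0$. The four roots are distinct, so the algebra is semisimple.

The roots have sum $-1$, and their squares have sum $1$. Hence
\[
2\Re s_0=-1-s_+-s_-\in(-1,0),\qquad 2\Re s_0^2=1-s_+^2-s_-^2<0 .
\]
It follows that $\omega:=\arg s_0$ lies in $(\frac\pi2,\frac{3\pi}4)$, and that $\Im u(s_0)=(3+4\Re s_0)\Im s_0>0$. Moreover $u(s_+)>2$ and $-1<u(s_-)<0$, while the four values of $u$ have sum $-1$. So $\Re u(s_0)<-1$. A small slope $\phi>0$ is therefore admissible, with lexicographical order
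\[
(u_1,u_2,u_3,u_4)=\big(u(s_0),\ u(\bar s_0),\ u(s_-),\ u(s_+)\big).
\]
Furthermore, $u_1$, $u_2$, $u_4$ are recessive at $\phi$, $-\phi$, $\phi-\pi$ respectively. We choose the arguments as follows, and compute $N$ from \eqref{N}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
u&(\arg a_1,\dots,\arg a_4)&\theta&N\\
\hline
u_1&(\omega,\ \omega,\ 2\omega,\ 2\pi-2\omega)&\phi&H\\
u_2&(2\pi-\omega,\ 2\pi-\omega,\ 2\pi-2\omega,\ 2\omega)&-\phi&H+F\\
u_4&(2\pi,\ 2\pi,\ 2\pi,\ 2\pi)&\phi-\pi&2H+F\\
\hline
\end{array}
\]
In each row, all the numbers $\theta+\arg a_j$ lie in $(\frac\pi2,\frac{3\pi}2)$ when $\phi$ is small. Corollary \ref{column} gives $C_j=\pm A_j$ for $j=1,2,4$.

Write $C_3=\sum_jx_jA_j$. By Lemma \ref{gram}, we have $[C_3,A_1)=[C_3,A_2)=[A_4,C_3)=0$. By \eqref{G}, this means $x_1=x_2=x_4=0$. Then $[C_3,C_3)=1$ gives $C_3=\pm A_3$.

\subsection{Proof for $\Fb_0$}
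Now the algebra is $\C[F,H]/(F^2-1,H^2-1)$, which is semisimple. Every $\phi\in(\frac\pi2,\frac{3\pi}2)$ is admissible, and $(u_1,u_2,u_3,u_4)=(4,0,0,-4)$. Corollary \ref{column} applies to the rows of the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
u&(\arg a_1,\dots,\arg a_4)&\theta&N\\
\hline
u_1&(0,\ 0,\ 0,\ 0)&\phi&0\\
u_4&(\pi,\ \pi,\ \pi,\ \pi)&\phi-\pi&H+F\\
\hline
\end{array}
\]
and gives $C_1=\pm A_1$, $C_4=\pm A_4$. As before, $[C_2,A_1)=[A_4,C_2)=0$ forces $C_2=x_2A_2+x_3A_3$.

The exchange of the two factors of $\Pb^1\times\Pb^1$ commutes with $\Zt(z,0)$. It swaps $A_2$ with $A_3$, and $\pi_2$ with $\pi_3$. By the uniqueness in \eqref{stokes}, it maps $C_2$ to $\pm C_3$. Thus $C_3=\pm(x_3A_2+x_2A_3)$. Lemma \ref{gram} and \eqref{G} now give
\[
x_2^2+x_3^2=[C_2,C_2)=1,\qquad\pm2x_2x_3=[C_3,C_2)=0 .
\]
Hence $C_2=\pm A_2$ and $C_3=\pm A_3$, after interchanging $\pi_2$ and $\pi_3$ if necessary. This completes the proof of Theorem \ref{main}.\qed

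\begin{rem}
The matrices displayed in \cite{Cot22} are those of Theorem \ref{main}, written in the basis $(1,H+mF,F,{\rm pt})$. For $k=1$, the signs of $f_2$ and $f_4$ are reversed there.

The comparison made there with the collection $(\Oc,\Oc(F),\Oc(H+mF),\Oc(H+(m+1)F))$ is also immediate. We work up to shifts. For $k=1$, mutate the last object to the front. By Serre duality this tensors it with the canonical bundle, and gives $\Oc$. Next mutate $\Oc(2H)$ to the second place. A member of a full exceptional collection is determined by the others, so the result is $(\Oc,\Oc(F),\Oc(H),\Oc(H+F))$. For $k=0$ this is already our collection. Finally, apply $m$ right mutations to the last pair. By the Euler sequence of $\Pb^1$, each of them twists this pair by $\Oc(F)$.
\end{rem}

\begin{rem}
When the point or the slope crosses a wall, the columns of $C$ change by the same mutations as exceptional collections do \cite[\S4]{GGI}, \cite[Theorem 5.9]{CDG24}. So Theorem \ref{main} implies the conjecture in every chamber and for every admissible slope.
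\end{rem}

\end{document}
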